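# All moments of the conductance of a quantum wire in the three chiral symmetry classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate every moment of the conductance of a disordered quantum wire with chiral symmetry. The result is exact, within the Fokker-Planck description, for the chiral orthogonal, unitary, and symplectic classes, for any number of channels $N$ and any length. The $p$th moment is a finite sum of integrals of dimension $O(\sqrt p)$, independent of $N$. The density of transmission eigenvalues and the first two moments are reduced to simpler expressions, and the thick-wire limit of these two moments is taken. In the diffusive regime, a single formula describes the exponentially small even-odd effect in all three classes.

## I. Introduction

At the band center, a wire with only off-diagonal disorder belongs to one of three chiral symmetry classes, labeled by $\beta=1,2,4$. Its average conductance decays exponentially with length if the number of channels $N$ is even, and algebraically if $N$ is odd [1,2]. Mudry, Brouwer, and Furusaki [3] found the average and variance of the conductance at all lengths for $\beta=2$, the class of the random flux problem. They relied on a mapping to free fermions, which is special to $\beta=2$. They later treated $\beta=1,4$ in the diffusive and localized limits, and remarked that they knew no extension of the exact solution to these classes [4].

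Subsequent exact work has used the supersymmetric $\sigma$ model, following Refs. [5]. This approach requires $N\to\infty$. It gives the density of transmission eigenvalues for $\beta=2$ [6], and Altland, Bagrets, and Kamenev obtained from it the average conductance for $\beta=1,2$ [7]. Khalaf developed the underlying Fourier analysis for general symmetry classes [8]. Higher moments require target spaces of growing rank; for class D, the rank needed for the variance was treated in Ref. [9]. At finite $N$, the exact results that we know for this and related Brownian motions concern $\beta=2$ [3,10].

Here we obtain, for $\beta=1,2,4$ and every $N$, all moments of the conductance [Eq. (3.6)] and the density of transmission eigenvalues [Eq. (3.11)]. For $\beta=1,4$ we also give a compact expression for the second moment [Eq. (3.14)]. To our knowledge these results are new for $\beta=1,4$. The thick-wire formulas follow as limits. Some of them should have $\sigma$-model counterparts in Refs. [7,8], with which we have not made a term-by-term comparison.

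The method combines two known ideas. One is the selection rule for Jack polynomials at rational coupling, used by Ha for the Calogero-Sutherland model [11]. The other is the conversion of a series of spherical functions into an integral, as in Ramanujan's master theorem for symmetric cones [12].

Section II defines the model. The moments are calculated in Sec. III, and the even-odd effect is studied in Sec. IV. We conclude in Sec. V. Three appendices contain the longer derivations.

## II. The chiral Fokker-Planck equation

The conductance is $g=\sum_{j=1}^N T_j$, with $T_j=1/\cosh^2x_j$. The distribution of the real parameters $x_j$ obeys [2,4]

$$
\frac{\partial P}{\partial\sigma}=\frac12\sum_{i,j}\frac{\partial}{\partial x_i}\Big(\delta_{ij}-\frac{1-\eta}{N}\Big)J\frac{\partial}{\partial x_j}J^{-1}P,\qquad J=\prod_{i<j}|\sinh(x_i-x_j)|^\beta, \tag{2.1}
$$

with all $x_j=0$ at $\sigma=0$. For a wire of length $L$ and mean free path $\ell$,

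$$
\sigma=\frac{2L}{\beta\xi},\qquad \xi=\frac{\ell}{\beta}\Big[\beta N+2-\beta-\frac{2(1-\eta)}N\Big].
$$

The parameter $\eta\ge0$ sets the diffusion rate of the center of mass of the $x_j$. Staggered hopping shifts all $x_j$ by a common amount $s\propto L$ [2], which we include. Reference [3] is the case $\beta=2$, $\eta=1$, $s=0$.

We write

$$
\theta=\beta/2,\qquad g_0=\xi/L,\qquad X_j=e^{2x_j},\qquad Y_j=\frac{X_j}{1+X_j},
$$

so that $T_j=4Y_j(1-Y_j)$. For $\eta=1$, Eq. (2.1) describes Brownian motion of a positive matrix $X$ with real, complex, or quaternion entries. Its radial generator is

$$
\mathcal L=\tfrac12\sum_j\partial_j^2+\theta\sum_{i<j}\coth(x_i-x_j)(\partial_i-\partial_j).
$$

## III. Moments of the conductance

### A. Method of spherical functions

For $\lambda\in\mathbb C^N$, the spherical function $\varphi_\lambda(X)$ is the Haar average over $U$ of $\prod_i(d_i/d_{i-1})^{\lambda_i}$, where $d_i$ is the $i$th leading minor of $UXU^\dagger$. It has the following standard properties [13].

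- It is entire in $\lambda$ and symmetric in the variables $b_i=\lambda_i-\theta(i-1)$.
- It is homogeneous in $X$ of degree $k=|\lambda|=\sum_i\lambda_i$.
- It obeys $|\varphi_\lambda|\le\prod_i\max_jX_j^{{\rm Re}\,\lambda_i}$, because each ratio of minors lies between the extreme eigenvalues.
- It satisfies $\mathcal L\varphi_\lambda=E_\lambda\varphi_\lambda$, with $E_\lambda=2\sum_i\lambda_i[\lambda_i+\theta(N+1-2i)]$.

The center of mass is an independent Gaussian with mean $s$ and variance $\eta\sigma/N$, and $P$ has Gaussian tails. Hence

$$
\langle\varphi_\lambda\rangle=e^{\sigma E_\lambda+\chi(k)},\qquad \chi(k)=2sk-2(1-\eta)\sigma k^2/N. \tag{3.1}
$$

Now let $\lambda$ be a partition with at most $N$ rows. Its box $(i,j)$ has content $c=j-1-\theta(i-1)$. Define, as products over boxes,

$$
(z)_\lambda=\prod(z+c),\qquad H_\lambda=\prod({\rm arm}+\theta\,{\rm leg}+1)({\rm arm}+\theta\,{\rm leg}+\theta).
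$$

The Jack polynomials $C_\lambda=(\theta N)_\lambda\varphi_\lambda/H_\lambda$ form a basis of the symmetric polynomials. They satisfy [13,14]

$$
\det(1-X)^{-z}=\sum_\lambda(z)_\lambda C_\lambda(X),\qquad \varphi_\lambda(1+Z)=\sum_\kappa\binom\lambda\kappa\varphi_\kappa(Z). \tag{3.2}
$$

The coefficient $\binom\lambda\kappa$ is a polynomial in $\lambda$, symmetric in the $b_i$. On partitions it vanishes unless $\lambda\supseteq\kappa$.

The Haar average of $C_\lambda(XUZU^\dagger)$ is $C_\lambda(X)\varphi_\lambda(Z)$. We use this and Eq. (3.2) to average both sides of

$$
\det[1+XU(1+Z)U^\dagger]^{-z}=\det(1+X)^{-z}\det(1+YUZU^\dagger)^{-z}.
$$

Comparing coefficients of $\varphi_\kappa(Z)$, dividing by $(z)_\kappa$, and letting $z\to0$, we find for $\max_jX_j<1$

$$
C_\kappa(Y)=\sum_{\lambda\supseteq\kappa}(-1)^{|\lambda|-|\kappa|}A_\kappa(\lambda)\varphi_\lambda(X),\qquad A_\kappa(\lambda)=\binom\lambda\kappa\frac{(\theta N)_\lambda}{H_\lambda}\prod_{\lambda/\kappa}c. \tag{3.3}
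$$

This series cannot be averaged term by term, since $E_\lambda$ grows quadratically. We therefore convert it into an integral first.

### B. Moments of arbitrary order

The power $g^p=4^p[\sum_j(Y_j-Y_j^2)]^p$ is a finite linear combination of the $C_\kappa(Y)$ with $|\kappa|\le2p$. Choose $m$ such that

$$
t=\theta m\ \text{ is an integer},\qquad (m+1)(t+1)>2p. \tag{3.4}
$$

The box $(m+1,t+1)$ has content zero and lies outside every such $\kappa$. Hence only partitions with at most $m$ rows longer than $t$ contribute to Eq. (3.3).

Let $r$ be the number of these long rows. Let $\mu=(\lambda_{r+1},\dots,\lambda_N)$ be the remainder, with column heights $\mu'_j$. It takes finitely many values, since $\kappa_i\le\lambda_i\le t$ for $i>r$. Set

$$
\lambda_i=t+1+y_i-\theta(r-i)\quad(i\le r),\qquad z_j=t+1-j+\theta\mu'_j .
$$

We separate the first $t$ columns in $H_\lambda$ and telescope the remaining hook products. This gives

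$$
A_\kappa(\lambda)=\binom\lambda\kappa\frac{B_\mu}{H_\mu}\prod_{i<j\le r}V(y_i-y_j)\prod_{i\le r}\frac{\Gamma(\theta)\,\omega(y_i)\,\Gamma(b_i)\Gamma(b_i+\theta N)}{\Gamma(\kappa_i-\theta i+\theta)\,\Gamma(\theta N-\theta i+\theta)}, \tag{3.5}
$$

$$
\frac1{\omega(y)}=\Gamma(y+2)\Gamma(y+1+\theta)\prod_{j=1}^t(y+z_j+1)(y+z_j+\theta).
$$

Here $V(y)=y,\ y^2,\ y^2(y^2-1)$ for $\beta=1,2,4$. The constant $B_\mu$ is the product of $\theta N+c$ over the boxes of $\lambda$ below row $r$, times the product of $c$ over the boxes of $\lambda/\kappa$ below row $r$.

Equation (3.5) defines $A_\kappa$ for complex $y_i$. It is analytic and polynomially bounded for ${\rm Re}\,y_i\ge-\frac14$, because $z_j\ge1$ and $b_i=y_i+1+\theta+\theta(m-r)$. It is symmetric in the $y_i$ for $\beta=2,4$ and antisymmetric for $\beta=1$.

Appendix A converts the sum over the long rows into an integral valid for all $X>0$. Averaging with Eq. (3.1), we obtain our main result,

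$$
\boxed{\ \langle C_\kappa(Y)\rangle=\sum_{r=0}^{\min(m,N)}\sum_\mu(-1)^{r(t+1)+|\mu|-|\kappa|}\int\frac{d^ry}{(2\pi i)^r}\,K_r(y)\,A_\kappa(\lambda)\,e^{\sigma E_\lambda+\chi(|\lambda|)}.\ } \tag{3.6}
$$

For $\beta=2,4$ the kernel is

$$
K_r=\frac{(-1)^{\theta r(r-1)/2}}{r!}\prod_{i=1}^r\frac{-\pi}{\sin\pi y_i}.
$$

For $\beta=1$ it is built from $\mathcal K(y,y')=-\pi^2\tan\pi(y-y')/(2\sin\pi y\sin\pi y')$:

$$
K_{2j}=\frac1{j!}\prod_{i=1}^j\mathcal K(y_{2i-1},y_{2i}),\qquad K_{2j+1}=\frac{-\pi}{j!\,\sin\pi y_{2j+1}}\prod_{i=1}^j\mathcal K(y_{2i-1}-\tfrac12,y_{2i}-\tfrac12).
$$

All contours run upward along ${\rm Re}\,y_i=-\frac14$, except that the paired variables in $K_{2j+1}$ run along ${\rm Re}\,y_i=\frac14$.

The dimension of the integrals does not grow with $N$. For example, all moments up to the seventh require at most four integrations for $\beta=1$, and two for $\beta=4$. Since $0\le g\le N$, the moments determine the distribution of $g$.

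### C. Average conductance

The lowest moments have a simpler form. The term linear in $z$ in Eq. (3.2) gives

$$
\ln\det(1+X)=\sum_{\lambda\ne\emptyset}W_\lambda\varphi_\lambda,\qquad W_\lambda=(-1)^{k-1}\frac{(\theta N)_\lambda}{H_\lambda}\prod_{\lambda/(1)}c .
$$

We call a polynomial $B(\lambda)$, symmetric in the $b_i$, a *symbol* of the observable $O$ if $O-O|_{X=0}=\sum W_\lambda B(\lambda)\varphi_\lambda$ for small $X$. The operator $\partial=\sum_j\partial_j$ multiplies a symbol by $2k$, and $\mathcal L$ multiplies it by $E_\lambda$. In particular, $g=\partial^2\ln\det(1+X)$ has the symbol $4k^2$.

Abbreviate

$$
G(a,z)=\Gamma(a+z)\Gamma(a-z),\qquad a=\tfrac12\theta(N+1),\qquad \Delta=(k^2-\Lambda)^2-k^2 .
$$

Appendix B shows that any observable with symbol $B$ has the average

$$
\langle O\rangle-O|_{X=0}=\int_{{\rm Re}\,k=1/4}\frac{dk}{2\pi i}\left(\frac{\pi\,\Gamma(\theta)^2}{k\sin\pi k\;G(\theta,k)}\,[B]_k+\{B\}_k\right). \tag{3.7}
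$$

The two brackets come from two families of spherical functions. In the first family, $\lambda$ has a single nonzero component, $\lambda_h=k$. With $n=N+1-2h$ and $h=1,\dots,N$,

$$
[B]_k=e^{\chi(k)}\sum_n u_n(k)\,B\,e^{\sigma(2k^2+\beta nk)},\qquad u_n(k)=\frac{G(a,\theta n/2+k)}{G(a,\theta n/2)} . \tag{3.8}
$$

The second family, whose $\lambda$ are given in Appendix B, is absent for $\beta=2$. For $\beta=1$ it is continuous, with $\Lambda=-\nu^2-\frac14$ and $n=2-N,4-N,\dots,N-2$:

$$
\{B\}_k=e^{\chi(k)}\sum_n\int_0^\infty d\nu\,2\nu\tanh(\pi\nu)\,\frac{w_{n\nu}(k)B}{\Delta}\,e^{\sigma(k^2+nk+\Lambda)}, \tag{3.9}
$$

$$
w_{n\nu}(k)=\frac{2^{N-2}}{\pi}\,\frac{G(a,\frac n4+\frac{k+i\nu}2)\,G(a,\frac n4+\frac{k-i\nu}2)}{G(\frac N2,\frac n2)} .
$$

For $\beta=4$ it is finite, with $\Lambda=l(l+1)$ and $n=l+1-N,\,l+3-N,\dots,N-1-l$:

$$
\{B\}_k=-e^{\chi(k)}\sum_{l=1}^{N-1}\sum_n(2l+1)\frac{w_{nl}(k)B}{\Delta}\,e^{\sigma(2k^2+4nk-2\Lambda)}, \tag{3.10}
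$$

$$
w_{nl}(k)=\frac{\pi\,4^{-N}G(a,n+k)}{G(\frac N2+\frac34,\frac{n-l}2-\frac14)\,G(\frac N2+\frac34,\frac{n+l}2+\frac14)} .
$$

For $B=1$ we compare Eq. (3.7) with $\ln(1+X)=\int\frac{dk}{2\pi i}\,\pi X^k/(k\sin\pi k)$. The two representations agree for every $s$, so their integrands agree. This gives the Fourier transform of the density of the $x_j$,

$$
\boxed{\ R(k)\equiv\Big\langle\sum_je^{2kx_j}\Big\rangle=\frac{\Gamma(\theta)^2}{G(\theta,k)}[1]_k+\frac{k\sin\pi k}{\pi}\{1\}_k\ } \tag{3.11}
$$

for $|{\rm Re}\,k|<\frac12$. It determines the average of every linear statistic, including the shot noise. In particular,

$$
\langle g\rangle=\int_{-i\infty}^{i\infty}\frac{dk}{2\pi i}\,\frac{4\pi k}{\sin\pi k}R(k). \tag{3.12}
$$

### D. Variance of the conductance

We split $g^2=\sum_jT_j^2+\sum_{i\ne j}T_iT_j$. The first term equals $\frac23g-\frac16\partial^2g$, so its symbol is $\frac83k^2(1-k^2)$. For $\beta\ne2$, Appendix C shows that the second term also has a symbol,

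$$
D=\frac{32}{\theta(1-\theta)}\Big[\frac{k^2(k^2-1)}{12}-k\sum c^2+\Big(\sum c\Big)^2\Big], \tag{3.13}
$$

where the sums run over the boxes of $\lambda$. This symbol vanishes on the first family. On the second family,

$$
D=8\Delta\quad(\beta=1),\qquad D=4\Lambda(2k^2-\Lambda)\quad(\beta=4).
$$

Therefore, for $\beta=1,4$,

$$
\boxed{\ \langle g^2\rangle=\int_{-i\infty}^{i\infty}\frac{dk}{2\pi i}\left(\frac{8\pi k(1-k^2)}{3\sin\pi k}R(k)+\{D\}_k\right).\ } \tag{3.14}
$$

For $\beta=2$ the second moment follows from Eq. (3.6) with $m=2$.

## IV. The even-odd effect

### A. Thick-wire limit

Let $N\to\infty$ at fixed $\sigma$, $s$, $\eta$, and parity of $N$. In each term of Eqs. (3.12) and (3.14) we move the contour to ${\rm Re}\,k=-\frac14\,{\rm sgn}\,n$. No pole is crossed.

We have $|G(a,z)|\le G(a,{\rm Re}\,z)$, and $G$ increases with $|z|$ on $(-a,a)$. Together with the duplication formula and the log-convexity of $\Gamma$, this gives $|u|,|w|\le1$ on the new contours. For $N\ge4$, the exponentials are bounded by a constant times

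$$
\exp\big[-\sigma\big(\tfrac14\beta|n|+\tfrac12({\rm Im}\,k)^2+|\Lambda|\big)\big],
$$

and the other factors grow at most polynomially. By Stirling's formula $u,w\to1$ pointwise. Dominated convergence thus allows us to set $u=w=1$ and $\chi=2sk$.

We then return to $k=iq$ and sum over $n$ with the Poisson formula,

$$
\sum_{n\equiv n_0\,({\rm mod}\,2)}\int\frac{dq}{2\pi}e^{i\beta\sigma nq}f(q)=\frac{g_0}4\sum_{j\in\mathbb Z}(-1)^{jn_0}f(q_j),\qquad q_j=\frac{\pi jg_0}2 .
$$

With $\zeta_j=(-1)^{j(N+1)}\cos(2sq_j)$, the result is

$$
\langle g\rangle=g_0\sum_{j\in\mathbb Z}\zeta_jM_j,\qquad \langle g^2\rangle=g_0\sum_{j\in\mathbb Z}\zeta_j\big[\tfrac23(1+q_j^2)M_j+\Pi_j\big]. \tag{4.1}
$$

For $\beta=1$, with $q=q_j$ and $\rho=\nu^2+\frac14$,

$$
M_j=\pi q\coth(\pi q)\,e^{-2\sigma q^2}-(-1)^jq^2\int_0^\infty d\nu\,\frac{2\nu\tanh(\pi\nu)\,e^{-\sigma(q^2+\rho)}}{(\rho-q^2)^2+q^2},
$$

$$
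\Pi_j=2(-1)^j\int_0^\infty d\nu\,2\nu\tanh(\pi\nu)\,e^{-\sigma(q^2+\rho)}. \tag{4.2}
$$

For $\beta=4$,

$$
\binom{M_j}{\Pi_j}=\sum_{l\ge0}\frac{(-1)^{jl}(2l+1)\,e^{-2\sigma(q^2+\Lambda)}}{(q^2+\Lambda)^2+q^2}\binom{q^2}{\Lambda(\Lambda+2q^2)}. \tag{4.3}
$$

The terms $j=0$ are understood as limits $q\to0$, so that $M_0=1$. For $\beta=2$ the same steps give $M_j=e^{-2\sigma q_j^2}$, which reproduces the average conductance of Ref. [3].

### B. Diffusive regime

Take $s=0$ and $g_0\gg1$. The terms $j=0$ give $\langle g\rangle=g_0$ and ${\rm var}\,g=g_0(\frac23+\Pi_0-g_0)$. We use the standard expansions $\tau^{-1}\mp\frac13+\frac{\tau}{15}\mp\frac{4\tau^2}{315}+\dots$ of

$$
\int_0^\infty2\nu\tanh(\pi\nu)e^{-\tau\rho}d\nu\qquad\text{and}\qquad\sum_{l\ge0}(2l+1)e^{-\tau\Lambda},
$$

with upper and lower signs respectively. They yield

$$
{\rm var}\,g=\frac4{15\beta}+\frac{32(\beta-2)}{315\beta^2g_0}+O(g_0^{-2}). \tag{4.4}
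$$

The leading term, and the absence of weak localization, agree with Ref. [4].

The parity of $N$ enters first through $j=\pm1$. We now put $q=q_1$.

For $\beta=1$, the integrals in Eq. (4.2) are dominated by $\rho\sim1/\sigma\ll q^2$. Hence $M_1\simeq e^{-\sigma q^2}/(\sigma q^2)$ and $\Pi_1\simeq-2q^2M_1$.

For $\beta=4$, partial fractions give

$$
M_1=q^2e^{-2\sigma q^2}\sum_{l\in\mathbb Z}\frac{(-1)^le^{-2\sigma l(l+1)}}{q^2+l^2}.
$$

After Poisson summation, the harmonics $e^{\pm i\pi l}$ dominate and the others are exponentially smaller. We substitute $l=iq+y$ and use $4\sigma q=\pi$. The sum becomes

$$
-\frac{e^{-2\sigma q^2}}{q}\,{\rm P}\!\!\int dy\,e^{-2\sigma(y^2+y)}\Big(\frac1y-\frac y{y^2+4q^2}\Big)\simeq\frac{\sqrt{2\pi\sigma}}{q}e^{-2\sigma q^2}.
$$

Moreover, Eq. (4.3) implies

$$
\Pi_1+(1+q^2)M_1=\sum_{l\ge0}(-1)^l(2l+1)e^{-2\sigma(q^2+\Lambda)}\simeq(\pi g_0)^{3/2}e^{-4\sigma q^2},
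$$

so that $\Pi_1\simeq-q^2M_1$.

These results combine with those of Ref. [3] for $\beta=2$ into one formula. Write $\delta$ for half the difference between odd and even $N$. Then, for $\beta=1,2,4$,

$$
\boxed{\ \delta\langle g\rangle\simeq2\,\Gamma\!\Big(1+\frac2\beta\Big)\pi^{2-4/\beta}g_0^{\,2-2/\beta}e^{-\pi^2g_0/2},\qquad \delta\,{\rm var}\,g\simeq-\frac{\pi^2g_0^2}{3\beta}\,\delta\langle g\rangle .\ } \tag{4.5}
$$

### C. Localized regime

Take $\eta=1$, $s=0$, and $\sigma\to\infty$ at fixed $N$. For odd $N$, the term $n=0$ of the first family gives $\langle g\rangle\simeq\sqrt{2/\pi\sigma}$.

For even $N$, the terms $n=\pm1$ of the first family dominate, with saddle points at $k=\mp\theta/2$. The other terms are exponentially smaller. One sees this by placing their contours at ${\rm Re}\,k=-\frac14{\rm sgn}\,n$ for the first family and at ${\rm Re}\,k=0$ for the second. We find

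$$
\langle g\rangle\simeq\frac{G(a,0)}{G(a,\theta/2)}\times\begin{cases}\sqrt{\pi/2\sigma}\;e^{-\sigma/8},&\beta=1,\\ \sqrt{8/\pi\sigma}\;e^{-\sigma/2},&\beta=2,\\ 2\,e^{-2\sigma},&\beta=4.\end{cases} \tag{4.6}
$$

For $\beta=4$ the saddle point coincides with a pole of the factor $4/(1-k^2)$ and contributes half a residue. The power $L^{-1/2}$ of the approximate result, Eq. (4.9a) of Ref. [4], is therefore absent in this case.

## V. Conclusion

Equation (3.6) gives all moments of the conductance in the three chiral classes, for any number of channels, length, and staggering. It does not require a mapping to free fermions or the limit $N\to\infty$. Table I summarizes the asymptotic results.

**Table I.** Results for $N\gg1$ without staggering, with $g_0=\xi/L$.

| | $\beta=1$ | $\beta=2$ (Ref. [3]) | $\beta=4$ |
|---|---|---|---|
| diffusive ${\rm var}\,g$ | $\frac4{15}-\frac{32}{315g_0}$ | $\frac2{15}$ | $\frac1{15}+\frac4{315g_0}$ |
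| diffusive $e^{\pi^2g_0/2}\,\delta\langle g\rangle$ | $4/\pi^2$ | $2g_0$ | $(\pi g_0)^{3/2}$ |
| localized $\langle g\rangle$, odd $N$ | $\sqrt{g_0/\pi}$ | $\sqrt{2g_0/\pi}$ | $\sqrt{4g_0/\pi}$ |
| localized $\langle g\rangle$, even $N$ | $\frac12\sqrt{\pi g_0}\,e^{-L/4\xi}$ | $\sqrt{8g_0/\pi}\,e^{-L/2\xi}$ | $2e^{-L/\xi}$ |

Two limitations remain. Like Ref. [3], we start from the Fokker-Planck equation, which presupposes weak disorder. We have also taken the limit $N\to\infty$ only for the first two moments; for higher moments our result is the finite-$N$ formula (3.6).

## Appendix A: Summation over the long rows

We need the sum of $(-1)^{\sum l_i}f(y)$ over $l_1\ge\dots\ge l_r\ge0$, where $y_i=l_i+\theta(r-i)$ and $f=A_\kappa\varphi_\lambda$. For $\max_jX_j<1$, the function $f$ decays geometrically to the right and grows at most polynomially in the imaginary directions. Contours may therefore be closed to the right.

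*The cases $\beta=2,4$.* Here $f$ is symmetric and vanishes when two integers $y_i$ differ by less than $\theta$. The ordered sum is thus $1/r!$ times the unrestricted sum over integers $y_i\ge0$. The kernel $K_r$ follows from

$$
\sum_{l\ge0}(-1)^lf(l)=\int_{{\rm Re}\,y=-1/4}\frac{dy}{2\pi i}\,\frac{-\pi}{\sin\pi y}f(y). \tag{A1}
$$

*The case $\beta=1$.* Here $f$ is antisymmetric. For two variables,

$$
\sum_{l\ge l'\ge0}(-1)^{l+l'}f(l+\tfrac12,l')=\iint_{{\rm Re}\,y={\rm Re}\,y'=-1/4}\frac{dy\,dy'}{(2\pi i)^2}\,\mathcal K(y,y')f(y,y'). \tag{A2}
$$

To prove this, call the left side $S$, and let $S'$ be the same sum over $0\le l<l'$. Close the $y$ contour and then the $y'$ contour.

- The poles at integer $y$ leave poles at half-integer $y'$. They contribute $\frac12(S+S')$.
- The poles at $y=y'+\frac12,\,y'+\frac32,\dots$ leave poles at both integer and half-integer $y'$. They contribute $\frac12(S-S')$.

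The total is $S$.

For general $r$, the $y_i$ of odd and even index lie on two different lattices and interlace. Order each set separately. The indicator of interlacing is then the determinant of the matrix $\mathbf 1(y_{2i-1}>y_{2i'})$, bordered by a column of ones if $r$ is odd. We expand the determinant and use antisymmetry, as in de Bruijn's identity [15]. The sum becomes $1/\lfloor r/2\rfloor!$ times a sum restricted only by $y_{2i-1}>y_{2i}$ for each pair. Equation (A2) for each pair, and Eq. (A1) for the unpaired variable, give $K_r$.

*Continuation and averaging.* The kernels decay as $\exp(-\pi\sum|{\rm Im}\,y_i|)$. Under $X\to zX$, both the integral and $C_\kappa(Y)$ are therefore analytic for $|\arg z|<\pi$. They agree for small $z>0$, and hence for all $X>0$. The bound on $\varphi_\lambda$ in Sec. III A has a finite average and does not depend on ${\rm Im}\,\lambda$. We may thus average under the integral, which proves Eq. (3.6).

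## Appendix B: Derivation of Eq. (3.7)

We convert $\sum W_\lambda B\varphi_\lambda$ into an integral at small $X$. Continuation and averaging then proceed as in Appendix A. The weights below follow from the hook products used for Eq. (3.5) and the duplication formula.

### 1. Unitary class

Only hooks $\lambda=(\lambda_1,1^{h-1})$ contribute, with

$$
W_\lambda=\frac{(-1)^{\lambda_1-1}\,\Gamma(N+\lambda_1)}{k^2\,\Gamma(\lambda_1)\Gamma(h)\Gamma(N+1-h)} .
$$

Equation (A1) and the reflection formula turn the sum over $\lambda_1$ into $\int\frac{dk}{2\pi i}\,u_n(k)B\varphi_\lambda/k^2$. The contour can be moved freely to ${\rm Re}\,k=\frac14$. The $b_i$ are a permutation of those of the first family, and Eq. (3.7) follows.

### 2. Symplectic class

Now $\lambda$ consists of one row and two columns of heights $h_1\ge h_2\ge1$. Put $l=h_1-h_2$ and $n=N+1-h_1-h_2$, so that $k=\lambda_1+h_1+h_2-2$. Then

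$$
W_\lambda=\frac{(-1)^{\lambda_1-1}(2l+1)\,\pi4^{-N}\,\Gamma(2N+\lambda_1)}{\Delta\,\Gamma(\lambda_1-1)\,\Gamma(h_1+\frac12)\Gamma(h_2)\Gamma(N+1-h_1)\Gamma(N+\frac32-h_2)},
$$

with $\Delta=(k^2-l^2)(k^2-(l+1)^2)$. At $\lambda_1=1$ this vanishes unless $h_2=1$, in which case its limit is the weight of $(1^{h_1})$. The sum over $\lambda_1\ge1$ becomes

$$
\int_{{\rm Re}\,k=h_1+h_2-3/2}\frac{dk}{2\pi i}\Big[\frac1{k^2-l^2}-\frac1{k^2-(l+1)^2}\Big]w_{nl}(k)\,B\varphi_\lambda .
$$

Moving the contour to ${\rm Re}\,k=\frac14$ crosses the pole $k=l+1$ if $h_2\ge2$, and the pole $k=l$ if $l\ge1$. These poles pair off: the first, for $(h_1,h_2)$, matches the second, for $(h_1,h_2-1)$.

The two residues cancel. Indeed, $w_{nl}(l+1)=w_{n+1,l+1}(l+1)$. Moreover, the two points $\lambda$ differ only by exchanging the values $3-2h_2$ and $4-2h_2$ of $b_1$ and $b_{h_2}$, which leaves $B\varphi_\lambda$ unchanged.

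Since $w_{n0}=u_n$, the terms $l=0$ give the first family. The terms $l\ge1$ give Eq. (3.10).

### 3. Orthogonal class

The one-row partitions have $W_{(k)}=(-1)^{k-1}(N/2)_k/[k\,(1/2)_k]$. By Eq. (A1) they give the term $h=1$ of the first family.

The other partitions are $\lambda=(\lambda_1,\lambda_2,1^{h-2})$, with $\lambda_2\ge1$ and $2\le h\le N$. Put $v_i=b_i+\frac h2-\frac34$ for $i=1,2$. Then

$$
W_\lambda=\frac{(-1)^{\lambda_1+\lambda_2}\,2^{N-3}(b_1-b_2)}{\Gamma(h-1)\Gamma(N+1-h)}\prod_{i=1,2}\frac{\Gamma(N/2+b_i)}{\Gamma(b_i+\frac12)\,(v_i^2-\frac1{16})}.
$$

We apply Eq. (A2) with $y=b_1-\frac12$ and $y'=b_2-\frac12$. We then set $v_{1,2}=(k\pm i\nu)/2$ and $n=N+2-2h$. The result is

$$
\int_{-\infty}^\infty d\nu\,\nu\tanh(\pi\nu)\int_{{\rm Re}\,k=h-1}\frac{dk}{2\pi i}\,\frac{w_{n\nu}(k)B\varphi_\lambda}{\Delta},
$$

with $\Delta=[(k-\frac12)^2+\nu^2][(k+\frac12)^2+\nu^2]$. Moving the contour to ${\rm Re}\,k=\frac14$ gives Eq. (3.9), plus the residues at $k=\frac12\pm i\nu$.

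At these poles $1/\Delta$ has residue $\pm1/(4i\nu k)$, and the duplication formula gives $w_{n\nu}=u_{n-1}(k)$. The $b_i$ are a permutation of those of the first family with the same $h$. The residues therefore add up to

$$
\int_{{\rm Re}\,k=1/2}\frac{dk}{2\pi i}\,\frac{\pi\cot\pi k}{k}\,u_{n-1}(k)\,B\varphi_\lambda .
$$

This contour moves freely to ${\rm Re}\,k=\frac14$ and supplies the terms $h=2,\dots,N$ of the first family.

## Appendix C: The symbol of $\sum_{i\ne j}T_iT_j$

Let $e_r$ be the elementary symmetric polynomials of $\tau_j=\tanh x_j$. We have

$$
\tfrac12\partial^2-\mathcal L=\sum_{i<j}\big[\partial_i\partial_j-\theta\coth(x_i-x_j)(\partial_i-\partial_j)\big],
$$

where $\coth(x_i-x_j)=(1-\tau_i\tau_j)/(\tau_i-\tau_j)$. Also $\partial_i\partial_je_2=T_iT_j$ and

$$
(\partial_i-\partial_j)e_2=-(\tau_i-\tau_j)\Big[1+\tau_i\tau_j+(\tau_i+\tau_j)\sum_{h\ne i,j}\tau_h\Big].
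$$

Summing over pairs, we obtain the identity

$$
(1-\theta)\sum_{i<j}T_iT_j=(\tfrac12\partial^2-\mathcal L)\,e_2-\theta\,\partial\,[2e_3+(N-1)e_1]. \tag{C1}
$$

It remains to find the symbols of $e_1,e_2,e_3$. For $\kappa=(1^r)$, both $C_\kappa(Y)/e_r(Y)$ and $\binom\lambda\kappa/e_r^*(\lambda)$ equal $\prod_{i<r}(1+\theta i)^{-1}$. Here the shifted elementary polynomials $e_r^*$ are defined by [14]

$$
\prod_i\frac{w+b_i}{w-\theta(i-1)}=\sum_{r\ge0}\frac{e_r^*(\lambda)}{w(w-\theta)\cdots(w-(r-1)\theta)} .
$$

By Eq. (3.3), $e_r(Y)$ has the symbol $e_r^*/[\theta^{r-1}(r-1)!]$. Summing residues, we find that

$$
\prod_j(\cosh u+\tau_j\sinh u)=e^{-Nu}\sum_r(e^{2u}-1)^re_r(Y)
$$

has the symbol

$$
\sinh u\oint\frac{dv}{2\pi i}\,e^{uv/\theta}\prod_{\rm boxes}\frac{v+\epsilon+1}{v+\epsilon-1},\qquad \epsilon=2c+1+\theta(N-1),
$$

where $v=2w-\theta(N-1)$ and the contour encloses all poles.

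Put $S_j=\sum\epsilon^j$, so that $E_\lambda=2S_1$. Expansion to order $u^3$ gives the symbols

$$
e_1\to2k,\qquad e_2\to\frac{2(k^2-S_1)}\theta,\qquad 2e_3+(N-1)e_1\to\frac{2S_2-4kS_1+\frac23k+\frac43k^3}{\theta^2}.
$$

Substitution into Eq. (C1) yields

$$
D=\frac{8}{\theta(1-\theta)}\big[S_1^2-kS_2+\tfrac13k^2(k^2-1)\big],
$$

which is Eq. (3.13).

The combination $\Omega=k\sum c^2-(\sum c)^2$ is unchanged by a common shift of the contents. We evaluate it on partitions, and the result extends polynomially to complex $\lambda$.

- On the first family the contents are consecutive. Then $\Omega=k^2(k^2-1)/12$ and $D=0$.
- For $\beta=4$, the contents shifted by $2h_2-2$ are $\{0,\dots,k-l-1\}\cup\{-2,\dots,-2l\}$. Then $\Omega=k^2(k^2-1)/12+\Lambda(2k^2-\Lambda)/4$.
- For $\beta=1$, the contents shifted by $\frac h2-\frac14$ have sum $(k^2+\Lambda)/4$ and sum of squares $(k^3+3k\Lambda)/12-k/48$. Then $\Omega=k^2(k^2-1)/12-\Delta/16$.

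These give the values of $D$ used in Sec. III D. The same sums of contents give the energies $E_\lambda=2S_1$ in Eqs. (3.9) and (3.10).
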